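\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pl}{\mathrm{Pl}}
\newcommand{\Can}{\{0,1\}^\omega}

\title{\bf On winning conditions of infinite Borel rank\\
for which pushdown games are decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Cachat, Duparc and Thomas solved pushdown games with a $\bS^0_3$-complete
winning condition, and Serre found decidable winning conditions of
arbitrarily high finite Borel rank. We show that decidability puts no bound
on the rank. For every countable ordinal $\xi\geq 4$ there are
prefix-independent $\bS^0_\xi$-complete and $\bP^0_\xi$-complete sets $W$
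such that, for every Boolean combination of $W$ with $\om$-regular
languages, pushdown games are solvable in exponential time and have regular
winning regions and computable winning strategies. There are also non-Borel
sets with this property. Finally, we give $\om$-context-free winning
conditions of every infinite recursive rank, and a non-Borel one, for which
pushdown games are decidable.
\end{abstract}

\tableofcontents

\section{Introduction}

B\"uchi and Landweber proved that one can compute the winner, and a winning
strategy, of a game on a finite graph with an $\om$-regular winning
condition \cite{BL}. Walukiewicz extended this theorem to the configuration
graphs of pushdown automata \cite{Wal}. In these games the winner can be
found in exponential time, and the winning configurations form a regular set
\cite{Cac,Ser03}.

An $\om$-regular language is a Boolean combination of $\bP^0_2$-sets, so
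these results concern the bottom of the Borel hierarchy. Thomas raised the
problem of solving games whose winning conditions lie higher \cite{Tho}.

Cachat, Duparc and Thomas gave a first answer, with a $\bS^0_3$-complete
condition on the stack height \cite{CDT}. Conditions on the stack height
were then combined with $\om$-regular ones by Bouquet, Serre and Walukiewicz
\cite{BSW} and by Gimbert \cite{Gim}. Conditions on the boundedness of
counters were studied by Chatterjee and Fijalkow \cite{CF} and by
Boja\'nczyk \cite{Boj}. All of them have small finite rank.

The highest ranks were obtained by Serre \cite{Ser06}; see also
\cite{Fin05}. He lets a pushdown automaton read the limit of the stack of
the game, lets a second one read the limit of the stack of the first, and so
on. This gives decidable conditions of arbitrarily high finite rank. The
running time of his algorithm is a tower of exponentials whose height grows
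with the rank, and the winning regions need not be regular.

Is there a winning condition of infinite Borel rank, or a non-Borel one, for
which pushdown games are decidable? As far as we know, this has remained
open.

We give a positive answer for every countable rank and for every level of
the projective hierarchy. The games remain decidable when the condition is
combined with $\om$-regular languages by arbitrary Boolean operations. One
exponential time algorithm works for all ranks. Our conditions do not
inspect the stack: they depend only on the times at which certain moves are
made.

The proof replaces the game by an $\om$-regular one, in which the players
hand a token back and forth and neither may keep it forever. Letting a
player mark the passage of time in this way goes back to the alternating
colour technique of Kupferman, Piterman and Vardi \cite{KPV}. In a Boolean
combination either player may want a delay to be long or to be short, so
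here both players take part. The winner of the new game can choose the order
of magnitude of every delay that ends while he holds a token received from
his opponent.

Sections 2 and 3 collect the facts about games and topology that we use.
Section 4 introduces the game with a token. Section 5 proves the main
result, Theorem \ref{main}, and extends it to collapsible pushdown graphs.
Section 6 treats $\om$-context-free winning conditions.

\section{$\om$-languages and pushdown games}

Alphabets are finite. The $n$-th letter of a word $x$ is $x(n)$, and its
prefix of length $n$ is $x[n]$. A set $W\subseteq\Sigma^\om$ is
\emph{prefix-independent} if $x\in W\Leftrightarrow ux\in W$ for all
$u\in\Sigma^*$ and $x\in\Sigma^\om$.

The $\om$-regular languages form a Boolean algebra. Each of them is accepted
by a deterministic parity automaton. The states of such an automaton have
priorities in a set $\{1,\dots,d\}$, and a run is accepting if the largest
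priority seen infinitely often is even.

The \emph{$\om$-context-free languages} are the finite unions of sets
$UV^\om$, where $U$ and $V$ are context-free and $V$ does not contain the
empty word. They include the $\om$-regular languages and are closed under
intersection with them \cite{CG}.

\begin{definition}
An \emph{arena} $\G$ over $\Sigma$ has a set of vertices, each owned by Eve
or by Adam, an initial vertex, and a finite set $D$ of \emph{moves}. Every
move is labelled by a letter of $\Sigma$. At each vertex at least one move
is enabled, and each enabled move leads to a specified vertex.

A \emph{play} starts at the initial vertex, and at each step the owner of
the current vertex chooses an enabled move. We write plays as words over
$D$. In the game $(\G,\Omega)$ with \emph{winning condition}
$\Omega\subseteq\Sigma^\om$, Eve wins an infinite play if its sequence of
labels is in $\Omega$. Otherwise Adam wins.
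\end{definition}

A \emph{strategy} of a player chooses an enabled move after every finite
play ending at a vertex of that player. It is \emph{winning} if the player
wins all infinite plays consistent with it. Let $\Pl(\sigma)\subseteq D^*$
be the set of finite plays consistent with $\sigma$. We call $\sigma$
\emph{context-free} if $\Pl(\sigma)$ is a context-free language.

\begin{definition}
A \emph{pushdown arena} is given by a finite set $Q$ of states, divided
between the players, a stack alphabet $\Gamma$, an initial configuration,
and a finite set $D$ of labelled rules $(q,Z)\to(q',\beta)$, with
$q,q'\in Q$, $Z\in\Gamma$ and $\beta\in\Gamma^*$. The vertices are the
configurations, and a configuration belongs to the owner of its state. The
moves are the rules: the rule above leads from $(q,Z\alpha)$ to
$(q',\beta\alpha)$. A bottom symbol is never removed, and some rule applies
to every pair $(q,Z)$.
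\end{definition}

Finite arenas are a special case. The \emph{winning region} of a player is
the set of configurations from which that player has a winning strategy.

\begin{theorem}[\cite{Wal} for (a) and (b), \cite{Cac,Ser03} for (c)]
\label{wal}
Let $\G$ be a pushdown arena and $R$ an $\om$-regular language.
\begin{enumerate}
\item[(a)] One of the players has a winning strategy in $(\G,R)$. One can
decide which one, in exponential time if $R$ is fixed.
\item[(b)] The winner has a computable context-free winning strategy.
\item[(c)] The winning regions are effectively regular.
\end{enumerate}
\end{theorem}

These results are usually stated for parity games, to which $(\G,R)$ reduces
by a product with a parity automaton. The strategy in (b) is executed by a
pushdown automaton whose stack moves in step with the stack of the game.
Merging the two stacks gives a pushdown automaton for $\Pl(\sigma)$.

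A context-free strategy that excludes infinite delays allows only linear
ones.

\begin{lemma}\label{linear}
Let $\sigma$ be a context-free strategy and $\Delta\subseteq D$. Suppose
that no infinite play consistent with $\sigma$ belongs to $D^*\Delta^\om$.
Then there is a constant $c$ such that $|uv|\leq c(|u|+1)$ whenever
$uv\in\Pl(\sigma)$ and $v\in\Delta^*$.
\end{lemma}

\begin{proof}
Take a new letter $\$$. The language
$\{u\$v \mid uv\in\Pl(\sigma),\ v\in\Delta^*\}$ is context-free. By Parikh's
theorem \cite{Par}, the set $S$ of the corresponding pairs $(|u|,|v|)$ is a
finite union of linear subsets of $\mathbb N^2$.

For fixed $u$, the words $v\in\Delta^*$ with $uv\in\Pl(\sigma)$ form a
finitely branching tree with no infinite branch. This tree is finite by
K\"onig's lemma. Hence $S$ has finitely many elements with any given first
coordinate, and none of the linear sets has a period $(0,b)$ with $b>0$. On
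each linear set the second coordinate is therefore bounded by an affine
function of the first.
\end{proof}

\section{Topology}

We give $\Sigma^\om$ the Cantor topology; \cite{Kec} is a reference for this
section. The class $\bS^0_1$ consists of the open sets, and $\bP^0_\xi$ of
the complements of the $\bS^0_\xi$-sets. For a countable ordinal $\xi>1$,
the $\bS^0_\xi$-sets are the countable unions of sets from
$\bigcup_{\eta<\xi}\bP^0_\eta$. The \emph{rank} of a Borel set is the least
$\xi$ for which it lies in $\bS^0_\xi\cup\bP^0_\xi$. The projective classes
are written $\bS^1_n$ and $\bP^1_n$, for $n\geq1$.

Let $\mathbf C$ be one of these classes. A set $W\in\mathbf C$ is
\emph{$\mathbf C$-complete} if every $\mathbf C$-subset of $\Can$ is a
continuous preimage of $W$. Each class has a complete subset of $\Can$. A
set complete for $\bS^0_\xi$ or $\bP^0_\xi$ has rank $\xi$, and a set
complete for a projective class is not Borel.

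All these classes are closed under finite unions and intersections. The
classes $\bS^0_\xi$, $\bS^1_n$ and $\bP^1_n$ are also closed under countable
unions. A continuous injection between Cantor spaces is a homeomorphism onto
a closed set. Hence, if $\mathbf C\neq\bS^0_1$, it maps $\mathbf C$-sets to
$\mathbf C$-sets.

In Section 6 we use the following results of Finkel.

\begin{theorem}[\cite{Fin03a,Fin06}]\label{fin}
There is a $\bS^1_1$-complete $\om$-context-free language. For every
recursive ordinal $\xi\geq1$ there are $\bS^0_\xi$-complete and
$\bP^0_\xi$-complete $\om$-context-free languages.
\end{theorem}

\section{A game with a token}

Fix a map $\pi:\Sigma\to\{0,1\}$ and extend it letter by letter to words. A
letter $a$, or a move labelled by $a$, is \emph{marked} if $\pi(a)=1$.
Cutting a word after each marked letter divides it into finite
\emph{blocks}, followed by an infinite unmarked tail if there are only
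finitely many marked letters. In a word over $\{0,1\}$ the marked letter is
$1$.

Let $W\subseteq\Can$. Every Boolean combination of $\pi^{-1}(W)$ with
$\om$-regular languages can be written, effectively, as
\[
\Omega(W)=\{x\in R_1\mid \pi(x)\in W\}\ \cup\
          \{x\in R_0\mid \pi(x)\notin W\},
\]
where $R_0,R_1\subseteq\Sigma^\om$ are $\om$-regular. To obtain $R_1$ and
$R_0$, replace $\pi^{-1}(W)$ in the combination by $\Sigma^\om$ and by
$\emptyset$ respectively. We fix $R_0$ and $R_1$, and define a game which
does not mention $W$.

\begin{definition}
Let $\G$ be an arena over $\Sigma$. The arena $\G^\circ$ is $\G$ together
with a token, which has three states $\mathsf O,\mathsf A,\mathsf E$. Adam
\emph{holds} the token in state $\mathsf A$, and Eve holds it in states
$\mathsf O$ and $\mathsf E$. Its initial state is $\mathsf O$. A play
consists of rounds of two moves.
\begin{enumerate}
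\item The holder of the token chooses \emph{keep} or \emph{pass}. Keeping
changes nothing. Passing changes $\mathsf O$ and $\mathsf E$ to $\mathsf A$,
and changes $\mathsf A$ to $\mathsf E$.
\item The owner of the current vertex of $\G$ makes a move of $\G$. If this
move is marked, it ends a block. The current state of the token is then the
\emph{type} of this block, and the token is reset to $\mathsf O$.
\end{enumerate}
\end{definition}

The name and the label of a move of $\G^\circ$ include the state of the
token in which it is made. Blocks of type $\mathsf E$ \emph{belong} to Eve
and blocks of type $\mathsf A$ belong to Adam. Blocks of type $\mathsf O$
belong to neither player.

For a player $P$, let $\Delta_P$ be the set of the keep moves and unmarked
moves of $\G$ that are made while $P$ holds the token. We say that $P$
\emph{stalls} in a play if almost all its moves are in $\Delta_P$. Here and
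below, ``almost all'' means all but finitely many. At most one player can
stall.

\begin{definition}\label{phi}
The winning condition $\Phi$ on $\G^\circ$ is as follows. A player who
stalls loses. If nobody stalls, let $x\in\Sigma^\om$ be the label of the
underlying play of $\G$.
\begin{enumerate}
\item[(i)] If there are infinitely many blocks and almost all belong to Eve,
she wins if and only if $x\in R_0\cup R_1$.
\item[(ii)] If there are infinitely many blocks and almost all belong to
Adam, Eve wins if and only if $x\in R_0\cap R_1$.
\item[(iii)] In all other cases, Eve wins if and only if $x\in R_0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{aux}
The condition $\Phi$ is $\om$-regular and depends only on $\pi$, $R_0$ and
$R_1$. If $\G$ is a pushdown arena, then $\G^\circ$ is a pushdown arena
computable from $\G$ in polynomial time.
\end{lemma}

\begin{proof}
The condition $\Phi$ is a Boolean combination of $x\in R_0$, of $x\in R_1$,
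and of conditions saying that certain labels occur infinitely often. To
build $\G^\circ$, store in the finite control the state of the token and one
bit for the current half of the round. Keep and pass moves leave the stack
unchanged.
\end{proof}

\section{Decidable winning conditions of infinite rank}

We first describe the sets $W$ for which $(\G,\Omega(W))$ can be replaced by
$(\G^\circ,\Phi)$.

A \emph{scale} is a sequence of integers $(N_j)_{j\geq1}$ with $N_1=1$ and
$N_{j+1}\geq2N_j$. For pushdown arenas we shall take $N_j=j!$. The
\emph{magnitude} $\mu(n)$ of an integer $n\geq1$ is the index $j$ with
$N_j\leq n<N_{j+1}$. Let $\nu(j)$ be the largest $k$ such that $2^k$ divides
$j$. The \emph{colour} of a block of length $n$ is $\nu(\mu(n))$.

A word is \emph{lacunary} if it has infinitely many blocks and their lengths
$n_1,n_2,\dots$ satisfy
\[
\mu(n_{i+1})-\mu(n_i)\longrightarrow+\infty .
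\]

\begin{definition}
A set $W\subseteq\Can$ is \emph{admissible} for the given scale if it has
the following two properties.
\begin{enumerate}
\item[(A1)] Every word of $W$ is lacunary and has only finitely many blocks
of colour $0$.
\item[(A2)] Let $y$ be a lacunary word with bounded colours and only
finitely many blocks of colour $0$. Then $y\in W$ if and only if the largest
colour occurring infinitely often in $y$ is even.
\end{enumerate}
\end{definition}

Nothing is required of the lacunary words whose colours tend to infinity.
They will carry the topological complexity.

Let $g:\mathbb N\to\mathbb N$ be nondecreasing. A strategy $\sigma$ of a
player $P$ in $\G^\circ$ is \emph{$g$-bounded} if $|uv|\leq g(|u|)$ whenever
$uv\in\Pl(\sigma)$ and $v\in\Delta_P^*$.

\begin{lemma}\label{transfer}
Let $\G$ be any arena. Suppose that a player $P$ has a $g$-bounded winning
strategy $\sigma$ in $(\G^\circ,\Phi)$, and that
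\begin{equation}\label{growth}
g(4N_j)<N_{j+1}\quad\text{for almost all } j .
\end{equation}
Then $P$ has a strategy $\tau$ in $\G$ which wins $(\G,\Omega(W))$ for every
admissible $W$. If $\G$, $\sigma$ and the scale are computable, so is
$\tau$.
\end{lemma}

\begin{proof}
Put $R_P=R_1$ if $P$ is Eve, and $R_P=\Sigma^\om\setminus R_1$ if $P$ is
Adam. Fix a deterministic parity automaton for $R_P$, with priorities in
$\{1,\dots,d\}$, and run it on the labels of the play of $\G$.

\medskip\noindent\emph{The strategy.}
Player $P$ maintains a play of $\G^\circ$ consistent with $\sigma$, whose
underlying play of $\G$ is the real play. His own moves, including keep and
pass, are those given by $\sigma$. The moves of his opponent in $\G$ are
copied from the real play. It remains to say when the simulated opponent
passes.

At the start of the play, and after each marked move, $P$ computes the
following data. They stay fixed until the next marked move.
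\begin{itemize}
\item $t$ is the number of moves of $\G$ made so far, and $J=\mu(t+1)+1$.
Thus $t<N_J$.
\item $m$ is the number of completed blocks that belong to $P$.
\item If the block just completed belongs to $P$, then $\gamma$ is the
largest priority of a state entered by the parity automaton while reading
that block. Otherwise, and at the start of the play, $\gamma=0$.
\item $K=\{j\geq J+m\mid \nu(j)=\gamma\}$.
\end{itemize}
Any $2^{\gamma+1}$ consecutive positive integers include one with
$\nu(j)=\gamma$. So $K$ is infinite and
\begin{equation}\label{minK}
\min K\leq J+m+2^{d+1}.
\end{equation}
When the opponent holds the token at the start of a round, $P$ lets him pass
if and only if the number of moves of $\G$ made so far is $t+N_j$ for some
$j\in K$.

This defines $\tau$. It does not depend on $W$, and it is computable under
the stated assumptions.

Consider an infinite play consistent with $\tau$. Let $x$ be its label and
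$y=\pi(x)$. The simulated play is won by $P$, so $P$ does not stall. The
opponent does not stall either, because every set $K$ is infinite. Hence $P$
wins the simulated play by one of the clauses (i)--(iii) of Definition
\ref{phi}.

If $x$ has finitely many blocks, clause (iii) applies. By (A1) we have
$y\notin W$, so $x\in\Omega(W)$ if and only if $x\in R_0$. Thus $P$ wins the
real play.

From now on $x$ has infinitely many blocks. Let $n_i$ be the length of the
$i$-th block, and let $t_i,J_i,m_i,\gamma_i,K_i$ be the data in force during
it. Note that $t_i=n_1+\dots+n_{i-1}$ and that $J_i\to\infty$.

\medskip\noindent\textbf{Claim 1.}
\emph{For almost all $i$, if block $i$ belongs to $P$, then
$\mu(n_i)\in K_i$. In particular the block has colour $\gamma_i$.}

\smallskip
The last pass in such a block was made by the opponent, after $t_i+N_j$
moves of $\G$, for some $j\in K_i$. Hence $n_i>N_j$. Let $u$ be the
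simulated play up to and including this pass. Let $v$ be its continuation up
to, but excluding, the marked move that ends the block. Then
$v\in\Delta_P^*$. Since $t_i<N_{J_i}\leq N_j$, we have
$|u|=2(t_i+N_j)+1\leq4N_j$. As $j\geq J_i$, condition (\ref{growth}) gives,
for large $i$,
\[
n_i\leq 2(t_i+n_i)-1=|uv|\leq g(4N_j)<N_{j+1}.
\]
Therefore $\mu(n_i)=j$.

\medskip\noindent\textbf{Claim 2.}
\emph{For almost all $i$, if block $i$ has type $\mathsf O$, then
$\mu(n_i)\leq J_i+m_i+2^{d+1}$.}

\smallskip
Eve holds the token throughout such a block and never passes. If $P$ is
Adam, the simulated Eve would have passed after $t_i+N_{\min K_i}$ moves of
$\G$, had the block not ended by then. So $n_i\leq N_{\min K_i}$, and
(\ref{minK}) gives the claim.

If $P$ is Eve, let $u$ be the simulated play before the block, and let $v$
be its continuation up to, but excluding, the next marked move. Then
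$|u|=2t_i$ and $v\in\Delta_P^*$. For large $i$ we get
$n_i\leq|uv|\leq g(4N_{J_i})<N_{J_i+1}$, so $\mu(n_i)\leq J_i$.

\medskip\noindent\textbf{Claim 3.}
\emph{We have $J_i>\mu(n_{i-1})$ for all $i\geq2$. If $y$ is lacunary, then
$J_i\leq\mu(n_{i-1})+3$ for almost all $i$.}

\smallskip
The first assertion holds because $t_i\geq n_{i-1}$. If $y$ is lacunary,
then for large $i$
\[
n_{i+1}\geq N_{\mu(n_i)+2}\geq2N_{\mu(n_i)+1}>2n_i .
\]
Summing, we find that $t_i-2n_{i-1}$ is bounded above. So, for large $i$,
\[
t_i+1\leq4n_{i-1}<4N_{\mu(n_{i-1})+1}\leq N_{\mu(n_{i-1})+3},
\]
which gives the second assertion.

\medskip
We finish by distinguishing three cases.

\smallskip\noindent\emph{Case 1: almost all blocks belong to $P$.}
Then $m_i\to\infty$. By Claims 1 and 3, for large $i$,
\[
\mu(n_i)\geq J_i+m_i>\mu(n_{i-1})+m_i ,
\]
so $y$ is lacunary. For large $i$, the colour of block $i$ is the largest
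priority seen in block $i-1$, and lies in $\{1,\dots,d\}$. The largest
colour occurring infinitely often is therefore the largest priority seen
infinitely often. By (A2),
\[
y\in W\iff x\in R_P .
\]
If $P$ is Eve, clause (i) gives $x\in R_0\cup R_1$. Either $x\in R_1$ and
$y\in W$, or $x\in R_0\setminus R_1$ and $y\notin W$. In both cases
$x\in\Omega(W)$.

If $P$ is Adam, clause (ii) gives $x\notin R_0\cap R_1$. Either
$x\notin R_1$ and $y\in W$, or $x\in R_1\setminus R_0$ and $y\notin W$. In
both cases $x\notin\Omega(W)$.

\smallskip\noindent\emph{Case 2: almost all blocks belong to the opponent.}
If $P$ is Eve, clause (ii) gives $x\in R_0\cap R_1$. If $P$ is Adam, clause
(i) gives $x\notin R_0\cup R_1$. So $P$ wins whether or not $y\in W$.

\smallskip\noindent\emph{Case 3: neither of the above.}
Clause (iii) applies, so it suffices to prove that $y\notin W$.

Suppose that infinitely many blocks belong to $P$. Infinitely many others do
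not, so infinitely many blocks of $P$ come directly after a block that does
not belong to $P$. These have $\gamma_i=0$. By Claim 1, infinitely many
blocks have colour $0$, and $y\notin W$ by (A1).

Suppose that finitely many blocks belong to $P$. Then $m_i$ is bounded and,
since we are not in Case 2, infinitely many blocks have type $\mathsf O$. If
$y$ were lacunary, Claims 2 and 3 would give
\[
\mu(n_i)-\mu(n_{i-1})\leq3+m_i+2^{d+1}
\]
for infinitely many $i$, a contradiction. So $y$ is not lacunary, and
$y\notin W$ by (A1).
\end{proof}

\begin{theorem}\label{decid}
Let $W$ be admissible for the scale $N_j=j!$, and let $\G$ be a pushdown
arena. One of the players has a computable winning strategy in
$(\G,\Omega(W))$. The winner does not depend on $W$ and is computable from
$\G,\pi,R_0,R_1$, in exponential time if $\pi,R_0,R_1$ are fixed. The
winning regions are effectively regular.
\end{theorem}

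\begin{proof}
By Lemma \ref{aux} and Theorem \ref{wal}, we can compute the winner $P$ of
$(\G^\circ,\Phi)$ within the stated time, and $P$ has a computable
context-free winning strategy $\sigma$. No play consistent with $\sigma$
lets $P$ stall. By Lemma \ref{linear}, $\sigma$ is $g$-bounded for a
function $g(s)=c(s+1)$. Since $c(4\cdot j!+1)<(j+1)!$ for large $j$, Lemma
\ref{transfer} gives $P$ a computable winning strategy in $(\G,\Omega(W))$.

This applies to every initial configuration. So the winning regions in $\G$
are obtained from those in $\G^\circ$ by restricting to the start of a round
with the token in state $\mathsf O$. They are effectively regular by Theorem
\ref{wal}(c).
\end{proof}

It remains to construct admissible sets of high complexity.

\begin{lemma}\label{complete}
Let $\mathbf C$ be $\bS^0_\xi$ or $\bP^0_\xi$ with $4\leq\xi<\om_1$, or
$\bS^1_n$ or $\bP^1_n$ with $n\geq1$. For every scale there is an
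admissible, prefix-independent, $\mathbf C$-complete set.
\end{lemma}

\begin{proof}
Let $W_0$ be the set of lacunary words for which there is an even $e$ such
that almost all colours lie in $\{1,\dots,e\}$ and $e$ occurs infinitely
often. This set is admissible and prefix-independent. The words with
infinitely many blocks form a $\bP^0_2$-set, on which each block length is a
continuous function. Within this set, being lacunary is a
$\bP^0_3$-condition and the condition on colours is $\bS^0_3$. Hence $W_0$
is in both $\bS^0_4$ and $\bP^0_4$, and so $W_0\in\mathbf C$.

For $z\in\Can$, let $b_i(z)<2^i$ be the integer with binary digits $z[i]$.
Let $h(z)\in\Can$ be the word whose $i$-th block has length
\[
N_{2^i}+b_i(z)\qquad(i\geq1).
\]
Since $N_j\geq j$, this length is less than $2N_{2^i}\leq N_{2^i+1}$. So the
$i$-th block has magnitude $2^i$ and colour $i$. Its length determines both
$i$ and $z[i]$.

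Let $h_k(z)$ be $h(z)$ with its first $k$ blocks deleted. For
$A\subseteq\Can$ put
\[
T(A)=\{u\,h_k(z)\mid u\in\{0,1\}^*,\ k\geq0,\ z\in A\},
\qquad W(A)=W_0\cup T(A).
\]
The set $T(A)$ is prefix-independent. Its words are lacunary and their
colours tend to infinity. Thus $W(A)$ is prefix-independent and admissible,
and $T(\Can)$ is disjoint from $W_0$.

Almost all blocks of $u\,h_k(z)$ are blocks of $h(z)$, so this word
determines $z$. It follows that $T(A)$ and $T(\Can\setminus A)$ partition
$T(\Can)$, and that $h^{-1}(W(A))=A$.

Now let $A$ be $\mathbf C$-complete. Each of the countably many maps
$z\mapsto u\,h_k(z)$ is a continuous injection. If $\mathbf C$ is
$\bS^0_\xi$ or a projective class, this gives $T(A)\in\mathbf C$. If
$\mathbf C=\bP^0_\xi$, it shows that $T(\Can)$ is $\bS^0_2$ and
$T(\Can\setminus A)$ is $\bS^0_\xi$, so their difference $T(A)$ is again in
$\mathbf C$. In all cases $W(A)\in\mathbf C$. As $h$ is continuous and
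$h^{-1}(W(A))=A$, the set $W(A)$ is $\mathbf C$-complete.
\end{proof}

Together, the last two statements answer the question of the introduction.

\begin{theorem}\label{main}
Let $\mathbf C$ be $\bS^0_\xi$ or $\bP^0_\xi$ with $4\leq\xi<\om_1$, or
$\bS^1_n$ or $\bP^1_n$ with $n\geq1$. There is a prefix-independent
$\mathbf C$-complete set $W\subseteq\Can$ with the following property. For
every map $\pi:\Sigma\to\{0,1\}$ and every Boolean combination $\Omega$ of
$\pi^{-1}(W)$ with $\om$-regular languages, pushdown games with winning
condition $\Omega$ are determined and their winner is computable in
exponential time. The winner has a computable winning strategy, and the
winning regions are effectively regular.
\end{theorem}

\begin{proof}
Apply Lemma \ref{complete} to the scale $N_j=j!$, and then Theorem
\ref{decid}.
\end{proof}

In particular the theorem applies to $\Omega=W$ itself.

Lemma \ref{transfer} holds for all arenas, so a faster scale covers larger
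classes of graphs. Parity games on the configuration graphs of collapsible
pushdown automata of any order are decidable, and the winner has a
computable winning strategy \cite{BCHMOS}. We regard these graphs as arenas
whose moves are the transition rules, each labelled by a letter.

\begin{theorem}
For every class $\mathbf C$ as in Theorem \ref{main}, there is a
prefix-independent $\mathbf C$-complete set $W$ such that games on
collapsible pushdown arenas of all orders, with any Boolean combination of
$\pi^{-1}(W)$ and $\om$-regular languages as winning condition, are
determined and have a computable winner.
\end{theorem}

\begin{proof}
List the total computable functions as $g_1,g_2,\dots$, and define a scale
by $N_1=1$ and $N_{j+1}=2N_j+\max_{i\leq j}g_i(4N_j)$. Every total
computable $g$ satisfies (\ref{growth}). Take $W$ from Lemma \ref{complete}.

The arena $\G^\circ$ only enlarges the finite control of $\G$. So the winner
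$P$ of $(\G^\circ,\Phi)$ is computable, and has a computable winning
strategy $\sigma$. Put
\[
g(s)=\max\{|uv| \mid uv\in\Pl(\sigma),\ |u|\leq s,\ v\in\Delta_P^*\}.
\]
As in Lemma \ref{linear}, K\"onig's lemma shows that this maximum is taken
over finitely many finite trees. Exhaustive search computes it. Lemma
\ref{transfer} now shows that $P$ wins $(\G,\Omega(W))$. The scale is not
computable, but it is not used in finding the winner.
\end{proof}

\section{Context-free winning conditions}

An admissible set is nonempty and contains no ultimately periodic word, so
it is not $\om$-context-free. We now construct $\om$-context-free conditions
of high rank. They remain decidable under intersection with $\om$-regular
languages.

We code a given language by words with very long delays, and add to it the
words that are not correct codes. Finkel used such an addition of incorrect
codes to obtain $\om$-context-free languages of infinite rank \cite{Fin03b}.
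It works because one error can be detected with a stack, even when the
absence of errors cannot.

Let $X$ be an alphabet and $\Sigma=X\cup\{a,b,\#\}$, with three new letters.
A \emph{group} is a word $a^pb^q\#$ with $p,q\geq1$, or a word $b^qs$ with
$q\geq1$ and $s\in X$. Its \emph{value} is $(p,q)$ in the first case and
$(0,q)$ in the second. The \emph{successor} of $(p,q)$ is $(p-1,2q)$ if
$p>0$, and $(q,1)$ if $p=0$. Starting from $(1,1)$ we get the sequence
\[
(1,1),(0,2),(2,1),(1,2),(0,4),(4,1),\dots,(0,16),(16,1),\dots
\]
For $z\in X^\om$, let $f(z)$ be the concatenation of groups with these
values in which the letters from $X$ spell $z$. The map $f$ is a continuous
injection. Let $F=f(X^\om)$, and let $I\subseteq\Sigma^\om$ be the
$\om$-regular set of words with infinitely many letters from $X$. For
$B\subseteq X^\om$ put
\[
\widehat B=f(B)\cup(I\setminus F).
\]

\begin{lemma}\label{cf}
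If $B$ is $\om$-context-free, so is $\widehat B$. If $B$ is complete for
$\bS^1_1$, or for $\bS^0_\xi$ or $\bP^0_\xi$ with $\xi\geq3$, then
$\widehat B$ is complete for the same class.
\end{lemma}

\begin{proof}
Let $H$ be the regular language of all groups; it is a prefix code. Let $L$
consist of the products of two groups in which the second value is not the
successor of the first. Each possible failure is an inequality involving at
most one exponent from each group, so $L$ is context-free. Therefore
\[
\Sigma^\om\setminus F=
(\Sigma^\om\setminus ab\#H^\om)\ \cup\ H^*L\,\Sigma^\om
\]
is $\om$-context-free, and so is $I\setminus F$.

Let $B'$ be obtained from $B$ by substituting $\{a,b,\#\}^*s$ for each
letter $s\in X$. Then $B'$ is $\om$-context-free, $B'\subseteq I$, and
$B'\cap F=f(B)$. Hence $\widehat B=B'\cup(I\setminus F)$ is
$\om$-context-free.

For the second assertion, $F$ is closed, so $I\setminus F$ is $\bP^0_2$. The
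set $f(B)$ is in the class of $B$. Thus $\widehat B$ is in this class, and
it is complete because $f^{-1}(\widehat B)=B$.
\end{proof}

\begin{lemma}\label{same}
Let $B\subseteq X^\om$, let $R\subseteq\Sigma^\om$ be $\om$-regular, and let
$\G$ be a pushdown arena over $\Sigma$. The winner of $(\G,I\cap R)$ has a
context-free winning strategy in $(\G,\widehat B\cap R)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a context-free winning strategy in $(\G,I\cap R)$. If it is
a strategy of Adam, it also wins the second game, because
$\widehat B\subseteq I$.

Suppose it is a strategy of Eve. Apply Lemma \ref{linear} to the set
$\Delta$ of moves whose label is not in $X$. In every play consistent with
$\sigma$, a prefix of length $t$ is followed by a letter from $X$ within
$O(t)$ moves.

Now consider a word of $F$, and a prefix of it that ends with a group of
value $(0,r)$. The groups in this prefix have distinct values, with both
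coordinates at most $r$. So its length is at most $(r+1)^2(2r+1)$. The next
letter from $X$ ends a group of value $(0,2^r)$, and comes more than $2^r$
positions later. Since $r$ can be arbitrarily large, no play consistent with
$\sigma$ has its label in $F$. All these labels are therefore in
$(I\setminus F)\cap R\subseteq\widehat B\cap R$.
\end{proof}

\begin{theorem}\label{cfmain}
Let $\mathbf C$ be $\bS^1_1$, or $\bS^0_\xi$ or $\bP^0_\xi$ for a recursive
ordinal $\xi\geq3$. There is a $\mathbf C$-complete $\om$-context-free
language $W$ such that, for every $\om$-regular $R$, pushdown games with
winning condition $W\cap R$ are solvable in exponential time, and the winner
has a context-free winning strategy.
\end{theorem}

\begin{proof}
Take a $\mathbf C$-complete $\om$-context-free language $B$ from Theorem
\ref{fin}, and put $W=\widehat B$. Apply Lemmas \ref{cf} and \ref{same} and
Theorem \ref{wal}.
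\end{proof}

\section{Concluding remarks and further work}

Decidable winning conditions for pushdown games occur at every infinite
Borel rank and at every projective level. This stays true if one asks for
exponential time, regular winning regions, computable strategies, and
Boolean combinations with $\om$-regular languages, all at once.

Our conditions were built for this purpose. In the proof of Lemma
\ref{transfer}, the winner avoids the complicated part of $W$ except in
plays that he wins in any case. It would be interesting to find a decidable
condition of infinite rank that arises in verification.

Two assumptions were used throughout. First, every move has a label, so that
the condition can count all moves. With invisible moves, Lemma \ref{linear}
gives no bound in terms of the visible word. Second, Theorem \ref{main}
allows only one map $\pi$ in a Boolean combination. With two maps the
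players could compare two instances of $W$, as in a Wadge game. We do not
know whether the theorem holds without these assumptions.

Finally, can a single condition of infinite rank be $\om$-context-free, as
in Theorem \ref{cfmain}, and stay decidable under all Boolean combinations
with $\om$-regular languages, as in Theorem \ref{main}?

\end{document}
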